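\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\title{On Keller's conjecture in dimension seven:\\ five cylinders without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two cubes of a tiling $[0,1)^d+T$ of $\R^d$ are a twin pair if they share a whole facet. For $x\in\R^d$ and $i\in\{1,\dots,d\}$, let $L(T,x,i)$ collect the coordinates $t_i\le x_i$ of those $t\in T$ whose cubes meet $[0,1]^d+x$. Kisielewicz and {\L}ysakowska proved, by a long case analysis and a computer search, that a cube tiling of $\R^7$ has a twin pair if $|L(T,x,i)|=5$ for some $x$ and $i$. We give a short proof by hand, which covers all values $|L(T,x,i)|\ge5$ at once. The exceptional configuration found by their search turns out to consist of the $24$ terms of a vanishing $4\times4$ determinant, and we derive it by elementary linear algebra.
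\end{abstract}

\section{Introduction}

Let $T\subset\R^d$. The family $[0,1)^d+T$ is a \emph{cube tiling} if every point of $\R^d$ lies in exactly one of the cubes $[0,1)^d+t$, $t\in T$. Two of these cubes are a \emph{twin pair} if their translation vectors differ by a standard basis vector. Keller \cite{Ke} conjectured in 1930 that no cube tiling is free of twin pairs. Perron \cite{P} confirmed this for $d\le6$. Counterexamples were built by Lagarias and Shor \cite{LS} for $d\ge10$ and by Mackey \cite{M} for $d\ge8$.

The work on dimension seven was organized around the sets
\[
L(T,x,i)=\{t_i:\ t\in T,\ t_i\le x_i,\ ([0,1)^d+t)\cap([0,1]^d+x)\neq\emptyset\},
\]
where $x\in\R^d$ and $i\in[d]=\{1,\dots,d\}$. The cubes meeting $[0,1]^d+x$ divide it into $|L(T,x,i)|$ cylinders in direction $i$. A computation of Debroni et al.\ \cite{De} settles the tilings of $\R^7$ in which, for some $x$, all seven numbers $|L(T,x,i)|$ are at most $2$. Kisielewicz \cite{Kis} treated the tilings in which one of these numbers is at least $6$. Kisielewicz and {\L}ysakowska \cite{KL} treated the value $5$, and Kisielewicz \cite{Kis2} the value $4$, in both cases with a computer. Brakensiek, Heule, Mackey and Narv\'aez \cite{BHMN} then finished dimension seven with a SAT solver. Gallicchio, Codel, Avigad and Heule \cite{GCAH} have verified the whole result in Lean, again through SAT solving.

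Every proof of the theorem of \cite{KL} known to us thus rests on a machine search. Here we prove it by hand, together with the case treated in \cite{Kis}:

\medskip
\emph{If $[0,1)^7+T$ is a cube tiling of $\R^7$ and $|L(T,x,i)|\ge5$ for some $x\in\R^7$ and $i\in[7]$, then the tiling contains a twin pair.}
\medskip

As in \cite{Kis,KL}, the problem is reduced to describing two equivalent codes with at most twelve words each. The new step is to regard the words of both codes as linearly dependent product tensors. Such a dependence survives when all words with a given letter in a given position are deleted. Three greedy deletions reduce $24$ words to at most $9$. Undoing any one of them restores at least six words, and this forces the dependence to be the expansion of a determinant. The argument takes the place of the tables of small codes, the graphs of siblings, the thirteen distributions of words and the computations in \cite{KL}. Apart from linear algebra, the only results we use without proof are Keller's condition, stated in Section 2, and Hall's marriage theorem.

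Section 2 introduces codes, and Section 3 proves three lemmas on small ones. In Section 4 we show that the two codes use at most four letters in each position and that any two of their words differ in at least two positions. Section 5 contains the linear algebra and the structure theorem (Theorem \ref{structure}). The result on tilings is deduced in Section 6.

\section{Basic notions}

The language of this section comes from \cite{KP,Kis,KL}. Our subcubes are the equicomplementary realization used there, which goes back to \cite{ABHK}.

\subsection{Dichotomous words}

Let $S$ be a finite alphabet with an involution $s\mapsto s'$ that has no fixed point. The pairs $\{s,s'\}$ are called \emph{classes}. Words $u,v\in S^d$ are \emph{dichotomous} if $u_i=v_i'$ for some $i$; otherwise they \emph{meet}. Dichotomous words that differ in just one position are a \emph{twin pair}. A (\emph{polybox}) \emph{code} is a set of pairwise dichotomous words. It is \emph{twin free} if it contains no twin pair, and it is a \emph{partition code} if it has $2^d$ words. Two sets of words are \emph{disjoint} if they have no word in common. A set of words is \emph{separated} if any two of its words differ in at least two positions.

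For each position $i$ and letter $s$ take a variable $y_{i,s}\in\{1,-1\}$, subject only to $y_{i,s'}=-y_{i,s}$. The assignments of values, or \emph{points}, form a Boolean cube, which we give the uniform probability measure. A word $v$ defines the subcube
\[
\breve v=\{y:\ y_{i,v_i}=1\text{ for all }i\}
\]
of measure $2^{-d}$. Two words meet exactly when their subcubes intersect. For a code $V$, let $f_V$ be the sum of the indicator functions of the subcubes $\breve v$, $v\in V$. The code \emph{covers} a point if $f_V=1$ there, and it covers a word $w$ if $f_V=1$ on $\breve w$. A partition code covers every point. Codes $V,W$ are \emph{equivalent} if $f_V=f_W$, and then $|V|=|W|$.

Two subcubes \emph{conflict} in a variable if they fix it to opposite values. Two disjoint subcubes are \emph{twins} if their union is a subcube, that is, if they fix the same variables and conflict in exactly one. If $u$ meets $w$, then $\breve u\cap\breve w$ arises from $\breve w$ by fixing one further variable for each position with $u_i\ne w_i$. So, for a given $w$, this intersection determines $u$, and \emph{$\breve u\cap\breve w$ and $\breve v\cap\breve w$ are twins only if $u,v$ are a twin pair.} We use this fact without further mention.

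Fix a position $i$. The \emph{layer} $V^s$ of a set of words $V$ is obtained by taking the words with $i$th letter $s$ and erasing that letter. If $V$ is a twin free code, then so is each layer, and $V^s$ is disjoint from $V^{s'}$. Moreover, the words of $V^s$ are dichotomous to those of $V^t$ whenever $t\notin\{s,s'\}$. For a code $V$ we have
\begin{equation}\label{expand}
f_V=\sum_{s\in S}\tfrac12(1+y_{i,s})\,f_{V^s}.
\end{equation}
If $V$ and $W$ are equivalent, comparing coefficients gives
\begin{equation}\label{h}
h_s:=f_{V^s}-f_{W^s}=f_{V^{s'}}-f_{W^{s'}},\qquad \sum h_s=0,
\end{equation}
where the sum takes one letter from each class. Similarly, let $z$ be an assignment of the variables of the positions other than $i$. If $V$ covers all points \emph{over} $z$, that is, all extensions of $z$, then
\begin{equation}\label{full}
f_{V^s}(z)=f_{V^{s'}}(z)\ \text{ for every }s,\qquad \sum f_{V^s}(z)=1,
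\end{equation}
again with one letter from each class in the sum.

\subsection{Our approach}

Let $[0,1)^7+T$ be a cube tiling, translated so that $x=0$. The cubes meeting $[0,1]^7$ correspond to the set $U=T\cap(-1,1]^7$. Each of them contains exactly one vertex of $[0,1]^7$, so $|U|=128$. Read the elements of $U$ as words, with $s'=s+1$ for $s\le0$ and $s'=s-1$ for $s>0$. \emph{Keller's condition} \cite{Ke} states that any two distinct translation vectors of a cube tiling differ by a non-zero integer in some coordinate. Hence $U$ is a partition code. A twin pair of words in $U$ is a twin pair of cubes.

Suppose that $|L(T,0,i)|\ge5$. The elements of $L(T,0,i)$ lie in different classes, and by \eqref{full} the layers $U^l$ and $U^{l'}$ in position $i$ are equivalent for every $l$. So $U$ has at least ten non-empty layers. As $10\cdot13>128$, one of them, say $U^l$, has at most twelve words.

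A \emph{trade} is a pair of non-empty, disjoint, equivalent, twin free codes. If $U$ is twin free, then $(U^l,U^{l'})$ is a trade of length six. We shall find all trades of length at most six with at most twelve words in each code, and then show that none of them fits into $U$.

\section{Small polybox codes}

The first lemma is known. Its part (a) is close to \cite[Theorem 10.6]{KP}, and part (b) appears in \cite{Kis}; for the language of clause sets see \cite{KZ}. We include the proof.

\begin{lemma}\label{five}
Let a subcube $Q$ be partitioned into at least two subcubes, no two of them twins. Consider only the variables that are free in $Q$, and let $P$ be a part that fixes the largest number of them.

{\rm(a)} Some part $\bar P$ fixes the same variables as $P$ and conflicts with $P$ in at least three of them. For each variable fixed by $P$, some part conflicts with $P$ in that variable only.

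{\rm(b)} There are at least five parts. If there are exactly five, then they involve only three variables. Each of these is fixed to $1$ by two parts and to $-1$ by two parts, and is free in the remaining part, which is a quarter of $Q$.
\end{lemma}

\begin{proof}
Let $P$ fix $k$ variables. The indicators of the parts add up to $1$ on $Q$, so the product of these $k$ variables has coefficient $0$ in their sum. Only parts fixing exactly the same variables contribute to this coefficient. Hence one of them, $\bar P$, conflicts with $P$ in an odd number of variables, and this number is not $1$. Next, take a point of $P$ and switch one of the $k$ variables. The part containing the new point conflicts with $P$ in that variable only. This proves (a) and yields $k+2\ge5$ different parts.

If there are five parts, then $k=3$, and we may write $P=(1,1,1)$ and $\bar P=(-1,-1,-1)$. Each of the other three parts fixes its own variable to $-1$, and must fix a second one to $1$ in order to avoid $\bar P$. Together they fill three quarters of $Q$, so they fix nothing else. If two of them fixed the same variable to $1$, they would intersect. This gives (b).
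\end{proof}

\begin{lemma}\label{cover}
Let $Y$ be a twin free code.

{\rm(a)} If $Y$ covers a word $p\notin Y$, then $|Y|\ge5$. If $|Y|=5$, then $Y$ covers no other word outside $Y$, and there are three positions $j$ such that the words $u\in Y$ with $u_j\ne p_j$ cover three quarters of $\breve p$.

{\rm(b)} Let $Z$ be a twin free code disjoint from $Y$, and let $w$ be a word such that $f_Y$ and $f_Z$ agree on $\breve w$ and are not identically zero there. If only one word of $Y$ meets $w$, then at least five words of $Z$ do. In particular, $|Y|+|Z|\ge4$.

{\rm(c)} If $Y\subset S^3$ covers a word $p$, then some word of $Y$ ends with $p_3$.
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{five} to the partition of $\breve p$ by the subcubes of $Y$. When $|Y|=5$, the letter $p_j$ is the only one that occurs an odd number of times in position $j$ of $Y$. So $Y$ determines $p$.

(b) Let $u$ be the only word of $Y$ that meets $w$. Apply Lemma \ref{five} to the partition of $\breve u\cap\breve w$ by the non-empty sets $\breve v\cap\breve w$, $v\in Z$. It has at least two parts because $u\notin Z$.

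(c) Suppose not, and discard the words that do not meet $p$. By Lemma \ref{five}(a), $Y$ contains two words that we may call $aaa$ and $a'a'a'$, where in each position $a$ lies outside the class of the letter of $p$. On $\breve p$, both words contribute positively to the coefficient of $y_{1,a}y_{2,a}$ in $f_Y=1$. Hence some word of $Y$ begins with $aa'$ or $a'a$. By symmetry, let it be $aa'c$. We have $c\notin\{a,a'\}$ because $Y$ is twin free, and $c\ne p_3$ by assumption. So $aa'c$ also fixes three variables of $\breve p$, and Lemma \ref{five}(a) gives $a'ac'\in Y$.

By the same lemma, applied to $aaa$, there is $u\in Y$ with $u_1\ne a'$, $u_2\ne a'$ and $u_3=a'$. As $u$ is dichotomous to $aa'c$ and to $a'ac'$, we get $u_2=a$ and $u_1=a$. Then $u$ and $aaa$ are a twin pair, a contradiction.
\end{proof}

\begin{lemma}\label{six}
Let $Y$ be a twin free code with at most six words, and let $Z$ be a code equivalent to $Y$ and disjoint from it. Then $Z$ is twin free.
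\end{lemma}

\begin{proof}
Suppose that $Z$ contains a twin pair $sp,s'p$, differing in the first position, say. Take layers in that position. The identities \eqref{full} hold for $Y$ at every point of $\breve p$. By Lemma \ref{cover}(b), each class whose layers contain a word meeting $p$ takes up at least four words of $Y$. So there is just one such class $\{t,t'\}$, and both its layers cover $p$. At most one of them contains $p$. By Lemma \ref{cover}(a) we may therefore assume that $Y^t=\{p\}$, that $|Y^{t'}|=5$, and that $Y$ has no other words.

Choose $z\notin\breve p$ covered by $Y^{t'}$. A point over $z$ is covered by $Y$ if and only if $y_{1,t'}=1$. So a word of $Z$ that covers such a point has the form $t'q$ with $z\in\breve q$. Then $Y^{t'}$ covers $q$, while $q\ne p$ and $q\notin Y^{t'}$. This contradicts Lemma \ref{cover}(a).
\end{proof}

\section{Equivalent codes with at most twelve words: necessary conditions}

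Throughout this section, $(V,W)$ is a trade with $N=|V|=|W|$ as small as possible among all trades of length at most six, and we assume that $N\le12$.

If all words of $V$ have the letter $s$ in position $i$, then $f_W=f_V$ vanishes where $y_{i,s}=-1$, so the words of $W$ have that letter too. The same holds with $V$ and $W$ exchanged. We erase all such positions. Now every layer of $V$ or $W$ has fewer than $N$ words.

Fix a position. The \emph{weight} of a class $\{a,a'\}$ that occurs there in $V\cup W$ is
\[
m_a=|V^a|+|W^{a'}|=|V^{a'}|+|W^a|.
\]
The two expressions are equal by averaging \eqref{h}. The weights of the classes add up to $N$.

\begin{lemma}\label{weight}
The following statements hold, also with $V,W$ or $a,a'$ exchanged.

{\rm(a)} At least two classes occur in each position.

{\rm(b)} If $W^a$ fails to cover some word of $V^a$, then there is a word $w$ such that $f_{V^a}$ and $f_{V^{a'}}$ agree on $\breve w$ and are not identically zero there.

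{\rm(c)} If one of $V^a,V^{a'},W^a,W^{a'}$ is empty, then $m_a\ge7$.

{\rm(d)} We have $m_a\ge4$, with equality only if each of these four layers has two words.
\end{lemma}

\begin{proof}
(a) If only one class occurred, \eqref{h} would give $h_a=0$. Then $(V^a,W^a)$ or $(V^{a'},W^{a'})$ would be a smaller trade.

(b) There is a point $z$ with $h_a(z)=1$. By \eqref{h}, $h_t(z)=-1$ for some $t\notin\{a,a'\}$, so $z\in\breve w$ for some $w\in W^t$. The words of $W^a\cup W^{a'}$ are dichotomous to $w$. Hence $f_{V^a}=h_a=f_{V^{a'}}$ on $\breve w$.

(c) If $W^a=\emptyset$, then $f_{V^{a'}}=f_{V^a}+f_{W^{a'}}$. So $V^a\cup W^{a'}$ is a code equivalent to $V^{a'}$ and disjoint from it, and $|V^{a'}|=m_a$. If $m_a\le6$, these two codes form a smaller trade by Lemma \ref{six}.

(d) Let $m_a\le4$. By (c), each of the four layers has one, two or three words. By Lemma \ref{cover}(a), $W^a$ covers no word of $V^a$. So (b) and Lemma \ref{cover}(b) give $|V^a|,|V^{a'}|\ge2$. In the same way $|W^a|,|W^{a'}|\ge2$.
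\end{proof}

The end of the next proof excludes the distribution considered in \cite[Lemma 4.4]{KL}, by a similar idea.

\begin{lemma}\label{separated}
The set $V\cup W$ is separated.
\end{lemma}

\begin{proof}
A twin free code is separated. So if the lemma fails, then in some position $i$ a word $p$ belongs to both $V^a$ and $W^s$, where $s\neq a$. Over any point of $\breve p$ choose a point with $y_{i,a}=-1$ and $y_{i,s}=1$. It is covered by $W$, hence by a word $v\in V$. The word $v$ can be dichotomous to the word of $V$ that gave $p$ only in position $i$, so $v_i=a'$. Thus $V^{a'}$ covers $p$, and likewise $W^{s'}$ covers $p$. Neither layer contains $p$, so both have at least five words.

If $s=a'$, then $m_a=|V^{a'}|+|W^a|\ge10$. This contradicts Lemma \ref{weight}(a),(d). So $s=b$ belongs to another class. By Lemma \ref{weight}(c), both $m_a=|V^{a'}|+|W^a|$ and $m_b=|W^{b'}|+|V^b|$ are at least $6$. Therefore $m_a=m_b=6$, no layer of these two classes is empty, and
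\[
|V^{a'}|=|W^{b'}|=5,\qquad |W^a|=1 .
\]
A word of $W^{a'}$ is dichotomous to $p\in W^b$ and does not belong to $V^{a'}$. By Lemma \ref{cover}(a) it is not covered by $V^{a'}$. Since $|W^a|=1$, Lemmas \ref{weight}(b) and \ref{cover}(b) give $|W^{a'}|\ge5$. As $m_a=6$, it follows that $V^a=\{p\}$.

Lemma \ref{cover}(a) provides three positions for each of the two covers $V^{a'}$ and $W^{b'}$ of $p$. The layers have length at most five, so the two triples share a position $j$. Since $\frac34+\frac34>1$, some point of $\breve p$ lies in $\breve u\cap\breve w$, where $u\in V^{a'}$, $w\in W^{b'}$ and $u_j,w_j\notin\{p_j,p_j'\}$. Switching $y_{j,p_j}$ gives a point $z\in\breve u\cap\breve w$ outside $\breve p$. The words of $W^{a'}$ are dichotomous to $w$, so $h_a(z)=f_{V^{a'}}(z)-f_{W^{a'}}(z)=1$. Hence $V^a=\{p\}$ covers $z$, a contradiction.
\end{proof}

\begin{lemma}\label{two}
Exactly two classes occur in each position.
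\end{lemma}

\begin{proof}
As $N\le12$, it suffices to exclude $m_a=4$. In that case $V^a=\{u_1,u_2\}$, $V^{a'}=\{v_1,v_2\}$ and $|W^a|=2$; here the subscripts number the words. Since $W^a$ does not cover $u_1$, there is a word $w$ as in Lemma \ref{weight}(b). All four words $u_1,u_2,v_1,v_2$ meet $w$, by Lemma \ref{cover}(b).

Suppose first that each $u_k$ meets each $v_l$. Pairwise intersecting subcubes have a common point, so $\breve u_1$ and $\breve u_2$ split each $\breve v_l\cap\breve w$ into two non-empty subcubes. These are exchanged by switching one variable, which must be the only variable in which $\breve u_1$ and $\breve u_2$ conflict. So it is the same variable for $l=1,2$, and switching it maps $\breve u_1\cap\breve w$ onto $\breve u_2\cap\breve w$. Then $u_1,u_2$ are a twin pair, which is impossible.

We may therefore assume that $u_1$ does not meet $v_1$. Then $V^{a'}$ covers only the part $\breve u_1\cap\breve v_2$ of $\breve u_1$, which is at most a half. By \eqref{h}, $W^a$ covers the rest. By Lemma \ref{separated}, each of the two words of $W^a$ covers at most a quarter of $\breve u_1$. Hence $\breve u_1\cap\breve v_2$ is exactly a half of $\breve u_1$, and these two words cut the other half into twins. This contradicts the fact that $W^a$ is twin free.
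\end{proof}

\section{The determinant}

By Lemma \ref{two}, each position uses letters from two classes $\{a,a'\}$ and $\{b,b'\}$. The four functions
\begin{equation}\label{vectors}
\tfrac12(1+y_{i,a}),\quad \tfrac12(1-y_{i,a}),\quad -\tfrac12(1+y_{i,b}),\quad -\tfrac12(1-y_{i,b})
\end{equation}
add up to zero and span a space of dimension three. Up to sign, the indicator of a word is a tensor product of such functions. This is all that we need in this section, and we work in the following setting.

\subsection{Relations}

Each position has either four letters, and is called \emph{wide}, or three letters, and is called \emph{narrow}. Each position has its own real vector space, containing a vector $e_s$ for each of its letters $s$. Up to a scalar, the only linear dependence among these vectors is $\sum_s e_s=0$. For a word $u$ put $e_u=e_{u_1}\otimes\cdots\otimes e_{u_d}$.

A \emph{representation} of a tensor $g$ is a separated set $Y$ of words, together with non-zero coefficients $c_u$, such that $g=\sum_{u\in Y}c_ue_u$. A \emph{relation} is a non-empty representation of $0$. Subsets and layers keep their coefficients. We use two operations.

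\smallskip\noindent
(\textbf{L}) \textbf{Layers.} In a fixed position, the layers $Y^s$ of a separated set are separated and pairwise disjoint. If $Y^s$ represents $g_s$, then $Y$ represents $\sum_s e_s\otimes g_s$. This sum vanishes if and only if all the $g_s$ are equal.

\smallskip\noindent
(\textbf{D}) \textbf{Deletion.} Passing to the quotient by $e_t$ turns a wide position into a narrow one. So if we delete from a relation all words with the letter $t$ in that position, the rest is empty or is again a relation.

\smallskip
Projecting away one factor is a standard device for product tensors; see, for example, \cite{LP}. The step $|D|=2$ in the next proof is the simplest case of Kruskal's uniqueness theorem \cite{Kr}.

\begin{lemma}\label{rep}
Let $g\ne0$.

{\rm(a)} If $g$ has a one-word representation, then every other representation of $g$ has at least three words.

{\rm(b)} Suppose that $g$ has three pairwise disjoint two-word representations. Then, after reordering the positions and numbering the letters suitably, the first two positions are narrow and the representations are
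\[
\{12r,21r\},\quad\{13r,31r\},\quad\{23r,32r\}
\]
for some word $r$. There is no other two-word representation, and $g=G\otimes e_r$ with $G$ antisymmetric.
\end{lemma}

\begin{proof}
Let $\{p,q\}$ represent $g$, and let $D$ be the set of positions in which $p$ and $q$ differ, so that $|D|\ge2$. View $g$ as a matrix, with position $j$ on one side and all other positions on the other. Its column space is spanned by $e_{p_j}$ and $e_{q_j}$, and has dimension two exactly when $j\in D$. Hence $g$ is not a multiple of any $e_u$. Since different words give non-proportional tensors, (a) follows. We also see that $g$ determines $D$ and the word $r$ formed by the letters outside $D$.

For (b), let $\{u,v\}$ be a representation disjoint from $\{p,q\}$, and suppose that $|D|\ge3$. In a position $j\in D$, apply a linear functional that vanishes on $e_{u_j}$ but not on $e_{v_j}$. With position $j$ erased, this expresses $e_v$ as a combination of $e_p$ and $e_q$. The shortened words $p,q$ still differ in two positions, so by (a) the word $v$ agrees with $p$ or with $q$ outside position $j$. Two choices of $j$ give the same word, and $v$ must equal that word. This is a contradiction, so $|D|=2$. Let $D=\{1,2\}$ and write $g=G\otimes e_r$.

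Consider a two-word representation whose words begin with $s$ and $t$. The column space of $G$ is spanned by $e_s$ and $e_t$. Up to a scalar, there is one functional on this plane that vanishes on $e_s$. It maps $G$ to a multiple of a vector $e_{\varphi(s)}$, where $\varphi(s)$ is the second letter of the word beginning with $t$. So $\varphi(s)$ depends only on $g$ and $s$, and the representation is $\{s\varphi(t)r,\ t\varphi(s)r\}$. It is thus determined by the pair $\{s,t\}$.

In a wide position, different pairs of letters span different planes. Hence the first position is narrow and all three pairs occur. By symmetry the second position is narrow as well. The map $\varphi$ is injective, so we may number the letters so that it is the identity, and identify the two planes accordingly. The symmetric part of $G$ is then a multiple of the symmetric product $e_1e_2$ and also of $e_1e_3$. Hence it is zero.
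\end{proof}

In particular, three pairwise disjoint representations of a non-zero tensor have at least six words altogether, with equality only if each has two.

\begin{lemma}\label{atleast6}
Every relation has at least six words, and is non-constant in at least three positions.
\end{lemma}

\begin{proof}
Take a smallest relation and a position in which it is not constant. By (\textbf{L}), all layers represent the same tensor. This tensor is non-zero, since otherwise a non-empty layer would be a smaller relation. There are at least three layers, so there are at least six words. For the second claim, note that a separated set varying in only two positions has at most four words.
\end{proof}

\begin{lemma}\label{leave}
Let $Y$ represent $e_t\otimes g$, where $g\ne0$ and $t$ is a letter of position $j$. Suppose that some word of $Y$ has a letter other than $t$ in position $j$. Then $|Y|\ge4$. If $j$ is wide, then $|Y|\ge6$, with equality only if $Y^t$ is empty and the other three layers are two-word representations of $-g$.
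\end{lemma}

\begin{proof}
By (\textbf{L}), the layers $Y^s$ with $s\ne t$ represent one tensor $g_0$, and $Y^t$ represents $g_0+g$. If $g_0=0$, then some $Y^s$ is a relation and $Y^t\ne\emptyset$, so $|Y|\ge7$. If $g_0\neq0$, apply Lemma \ref{rep}(a) to the two or three layers $Y^s$ with $s\ne t$.
\end{proof}

\begin{lemma}\label{nine}
A relation with at most nine words is constant in every wide position.
\end{lemma}

\begin{proof}
Otherwise, consider its four layers in a wide position in which it varies. They represent one tensor $g$. If $g=0$, two of them are relations, which needs twelve words. So $g\ne0$, and no layer is empty. A one-word layer would need $1+3\cdot3$ words. Hence three layers have two words each, and the fourth, $Y$, has at most three.

In the notation of Lemma \ref{rep}(b), $Y$ contains none of the words $str$ with $s\ne t$. It cannot consist of words $ssr$, because $G$ is not symmetric. So some word of $Y$ does not end with $r$, and Lemma \ref{leave} gives $|Y|\ge4$, a contradiction.
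\end{proof}

\subsection{Relations with at most 24 words}

Four vectors $e_1,\dots,e_4$ in a space of dimension three satisfy
\[
\sum_{\pi}\operatorname{sgn}(\pi)\,e_{\pi_1}\otimes e_{\pi_2}\otimes e_{\pi_3}\otimes e_{\pi_4}=0,
\]
where $\pi$ runs over the permutations of $1234$. So these $24$ words form a relation. We show that no other relation is as small.

\begin{theorem}\label{det}
Let all positions be wide, and let $X$ be a relation with at most $24$ words. After reordering the positions and numbering the letters of the first four suitably,
\begin{equation}\label{perm}
X=\{\pi r:\ \pi\text{ is a permutation of }1234\}
\end{equation}
for some word $r$, possibly empty.
\end{theorem}

\begin{proof}
Choose a wide position in which the relation varies, and delete a most frequent letter there. By (\textbf{D}) and Lemma \ref{atleast6} we can do this three times in succession. Each step removes at least a quarter of the words, so the sizes are bounded by
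\[
24\ \to\ 18\ \to\ 13\ \to\ 9 .
\]
Let the chosen positions be $1,2,3$, call each deleted letter $4$, and let $R$ be the remaining relation. By Lemma \ref{nine}, $R\subset\{1,2,3\}^3\times\{q\}$ for some word $q$. For $k=1,2,3$, let $Y_k$ be the set of words of $X$ that have the letter $4$ in position $k$ and in no other of the first three positions.

The layers of $R$ in position $1$ vary in at most two positions, so none of them is a relation. Hence they represent a tensor $G\otimes e_q\neq0$. If we make only the deletions in positions $2$ and $3$, we obtain the relation $R\cup Y_1$, in which position $1$ is wide. By (\textbf{L}), the set $Y_1$ with its first letter erased also represents $G\otimes e_q$. In particular $Y_1\neq\emptyset$, and Lemma \ref{nine} gives $|R\cup Y_1|\ge10$. So two words of $R\cup Y_1$ agree in positions $2$ and $3$. They must differ in some position $j_1>3$, where one of them, necessarily in $Y_1$, disagrees with $q$. Now Lemma \ref{leave} gives $|Y_1|\ge6$. The same argument applies to $Y_2$ and $Y_3$, with positions $j_2,j_3>3$. Therefore
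\[
24\ \ge\ |X|\ \ge\ |R|+|Y_1|+|Y_2|+|Y_3|\ \ge\ 24,
\]
and $X$ is the union of these four sets, each of which has six words.

The three layers of $R$ in position $1$ now have two words each. By Lemma \ref{rep}(b), we can renumber the letters $1,2,3$ in the first three positions so that $R$ consists of the words $\sigma q$, where $\sigma$ is a permutation of $123$.

By the equality case of Lemma \ref{leave}, the letter in position $j_1$ splits $Y_1$ into three pairs. By the uniqueness in Lemma \ref{rep}(b), these pairs coincide with the three layers of $R$ once positions $1$ and $j_1$ are erased. Thus, for $\{s,t,c\}=\{1,2,3\}$, one pair consists of the words $4st\,q^c$ and $4ts\,q^c$. Here $q^c$ differs from $q$ exactly in position $j_1$, and $q^1,q^2,q^3$ are distinct. The sets $Y_2$ and $Y_3$ have the same description, with the letter $4$ in position $2$ or $3$.

Finally, fix $c\in\{1,2,3\}$, return to $X$, and delete the letter $c$ in each of the first three positions. Six words remain, two from each $Y_k$. By Lemma \ref{nine} they agree beyond position $3$. Hence $j_1=j_2=j_3$, and the letter in this position depends only on $c$. Make this the fourth position, number that letter $c$, and number the letter of $q$ by $4$. This gives \eqref{perm}.
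\end{proof}

The next theorem replaces the computer-assisted Theorem 5.2 of \cite{KL} and, for length at most six, the bound $|V|\ge12$ of \cite{Kis}.

\begin{theorem}\label{structure}
If $(V,W)$ is a trade of length at most six and $|V|\le12$, then $|V|=12$ and $V\cup W$ has the form \eqref{perm}.
\end{theorem}

\begin{proof}
First let $(V,W)$ be a smallest trade of length at most six, and erase its constant positions. By Lemmas \ref{separated} and \ref{two}, the equation $f_V-f_W=0$ makes $V\cup W$ a relation with respect to the vectors \eqref{vectors}. By Theorem \ref{det} it has the form \eqref{perm}, so $|V|=12$. It follows that every trade of length at most six with $|V|\le12$ is a smallest one, and the same conclusion holds for it.
\end{proof}

\begin{remark}
Such trades exist. In the notation of \cite[Theorem 5.2]{KL}, assign the numbers $1,2,3,4$ to the letters
\[
(l',l,s',s),\quad(s,l,s',l'),\quad(s',s,l,l'),\quad(s',l',l,s)
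\]
in the four positions, respectively. The two codes given there then become the $24$ permutations. As noted in \cite{KL}, one of these codes first appeared in \cite{CS}, and they underlie the counterexamples in \cite{LS,M}.
\end{remark}

\section{Twin pairs in cube tilings of $\R^7$}

The following is Theorem 6.1 of \cite{KL}. As in the original proof, we force the first four letters of some words and find a contradiction in the last three positions.

\begin{theorem}\label{codes}
Let $U\subset S^7$ be a partition code. If some layer of $U$ is non-empty and has at most twelve words, then $U$ contains a twin pair.
\end{theorem}

\begin{proof}
Suppose that $U$ is twin free, and let $V=U^l$ be the given layer, in position $7$, say. By \eqref{full}, $V$ and $W=U^{l'}$ form a trade. By Theorem \ref{structure} we may assume that $V\cup W$ is the set \eqref{perm}, with $r\in S^2$. Split each word of $U$ into a \emph{prefix} of length four and a \emph{suffix} of length three, and put $p=rl$. Write $V=V_0\times\{r\}$ and $W=W_0\times\{r\}$. The codes $V_0$ and $W_0$ are equivalent, and their union consists of the $24$ permutations.

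Let $q\in S^4$ be dichotomous to all of these permutations. Then no permutation $\pi$ satisfies $\pi_i\ne q_i'$ for all $i$. Each position forbids at most one value, so by Hall's theorem the letters $q_1',\dots,q_4'$ all carry the same number. This leaves four possibilities $q^1,\dots,q^4$ for $q$.

Fix a point $z\in\breve p$, and take the words of $U$ whose suffix covers $z$. Their prefixes are pairwise dichotomous and cover every point, so they are $16$ distinct words. Twelve of them form $V_0$. The other four are dichotomous to all words of $V_0$, hence also to all words of the equivalent code $W_0$. So they are exactly $q^1,\dots,q^4$.

As $z$ was arbitrary, the suffixes of the words of $U$ with prefix $q^1$ cover $p$. They form a twin free code of length three, and by Lemma \ref{cover}(c) one of them ends with $l$. Hence $q^1\in V_0$. This is impossible, because $q^1$ is dichotomous to every word of $V_0$.
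\end{proof}

\begin{corollary}\label{main}
A cube tiling $[0,1)^7+T$ of $\R^7$ has a twin pair whenever $|L(T,x,i)|\ge5$ for some $x\in\R^7$ and $i\in[7]$.
\end{corollary}

\begin{proof}
By Section 2.2, the cubes meeting $[0,1]^7+x$ give a partition code with a non-empty layer of at most twelve words. Theorem \ref{codes} yields a twin pair of words, and hence a twin pair of cubes.
\end{proof}

The cliques of the \emph{Keller graph} on $S^7$ are, by definition, the twin free codes in $S^7$. The count in Section 2.2 therefore also gives the following form of the result.

\begin{corollary}
A clique in the Keller graph on $S^7$ that uses letters from five different classes in one position has fewer than $128$ vertices. \qed
\end{corollary}

\begin{remark}
Debroni et al.\ \cite{De} computed that the largest clique has $124$ vertices when $S$ consists of two classes. Together with Corollary \ref{main}, this gives the consequence drawn in \cite{KL}: a counterexample in dimension seven would have $|L(T,x,i)|\in\{3,4\}$ for some $x$ and $i$. We do not give a proof by hand of the cases with at most four classes in every position. For four classes, the approach used here would require an analogue of Theorem \ref{structure} for codes with up to sixteen words, which was obtained by computer in \cite{Kis2}.
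\end{remark}

\end{document}
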